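\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Rb}{\bar R}
\newcommand{\dtv}{d_{\rm TV}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Polyspectra of Hyperbolic Random Waves]{Polyspectra of Hyperbolic Random Waves:\\ Sharp Variances and Optimal Rates at All Scales}
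\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random Waves, Hyperbolic Space, Wiener Chaos, Total Variation}

\begin{document}

\begin{abstract}
We study the integral of the $q$th Hermite polynomial of a Gaussian random wave with eigenvalue $\lambda$ over a hyperbolic ball of radius $R$. In every dimension and for every $q\ge2$, we determine the order of its variance and of its total variation distance from the Gaussian law. The bounds are two-sided, with constants independent of $R$ and of $\lambda$ in the spectrum of the Laplacian. In particular, the central limit theorem holds if and only if $R\sqrt\lambda\to\infty$. This settles the odd orders left open by Grotto and Peccati, and corrects their large domain variance for $q=2$. For eigenvalues below the spectrum we also obtain optimal rates, together with the exact threshold between Gaussian and non-Gaussian limits. As applications, we prove central limit theorems for functionals of any Hermite rank, including the defect.
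\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Grotto and Peccati \cite{GP} began the analysis of nonlinear functionals of random waves on hyperbolic spaces. Their main theorem concerns the {\em polyspectra}, the terms of the Wiener chaos expansion of an integral functional, when either the frequency or the domain grows and the other stays fixed. The purpose of this paper is to give that theorem an optimal form. We treat all orders, let the two parameters vary freely, and bound both the variance and the distance from the Gaussian law from above and from below.

\subsection{First definitions}
Let $\HH^n$, $n\ge2$, be the hyperbolic space of curvature $-1$, with distance $d$, volume $m$ and nonnegative Laplacian $\Delta$. The spectrum of $\Delta$ is $[\sigma^2,\infty)$, where $\sigma=(n-1)/2$. For $\lambda>0$, let $F=F_{n,\lambda}$ solve
\begin{equation}\label{eq:ode}
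F''+2\sigma\coth(r)F'+\lambda F=0,\qquad F(0)=1,\quad F'(0)=0.
\end{equation}
The kernel $F(d(x,y))$ is positive definite for every $\lambda>0$, see \cite[Section 5.3]{CL}. The {\em hyperbolic random wave} $u_\lambda$ is the centered Gaussian field with this covariance. Given a ball $B=B_R$ of radius $R$, the polyspectra are
\[
h_q=h^{n,q}_{R,\lambda}=\int_{B}H_q(u_\lambda(x))\,dm(x),\qquad q\ge1,
\]
where $H_q$ is the $q$th Hermite polynomial. For $q\ge2$ we write
\[
\tilde h_q=\frac{h_q}{\sqrt{\var h_q}},\qquad \delta_q=\dtv\big(\tilde h_q,\mathcal N(0,1)\big).
\]

\subsection{Motivation and background}
For $\lambda$ in the spectrum, \cite[Theorem 3.6]{GP} states variance asymptotics and a Central Limit Theorem (CLT) for even $q$, as $\lambda\to\infty$ with $R$ fixed and as $R\to\infty$ with $\lambda$ fixed. For odd $q$ it gives only upper bounds on the variance, because $F^q$ changes sign. Functionals of odd Hermite rank, and notably the volume of $\{u_\lambda\le 0\}$, are therefore left open. So are the waves with $\lambda<\sigma^2$, see \cite[Remark 2.2]{GP}.

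More is known in other geometries. CLTs on spheres are proved in \cite{MW,MR}. On spheres and on $\R^n$, Grotto, Maini and Todino \cite{GMT} obtained the variance asymptotics of all orders through a link with Pearson's random walk. Euclidean CLTs are proved by Maini and Nourdin \cite{MN}, and the remaining cases, $q=3$ in dimensions $2$ and $3$, by Grotto \cite{G26}. In these settings there is a single asymptotic parameter. On $\HH^n$ there are two, and a fixed proportion of the volume of a large ball lies near its boundary. Bj\"orklund and Byl\'ehn \cite{BB} showed that invariant random measures on $\HH^n$ are never geometrically hyperuniform, and that spectral mass below $\sigma^2$ makes them hyperfluctuating. Our variance estimates agree with both facts.

\subsection{Main contributions}
Our results are stated in full in Section \ref{sec:main}.
\begin{itemize}
\item[(a)] Theorem \ref{thm:main} gives the order of $\var h_q$ and of $\delta_q$ for all $n,q\ge2$, uniformly over $\lambda\ge\sigma^2$ and $R>0$. For instance, for every odd $q\ge3$ and $R\sqrt\lambda\ge1/2$,
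\[
\var h_q\simeq \lambda^{-n/2}m(B_R),\qquad \delta_q\simeq(\sqrt\lambda\,\sinh R)^{1-n}.
\]
For every $q\ge 2$, the CLT holds exactly when $R\sqrt\lambda\to\infty$. This includes joint limits and shrinking balls.
\item[(b)] Theorem \ref{thm:below} gives the same two orders for each fixed $\lambda\in(0,\sigma^2)$. The large domain CLT holds if and only if $\lambda\ge\sigma^2(2q-1)/q^2$.
\item[(c)] Proposition \ref{prop:general} gives the CLT for $\int_BG(u_\lambda)\,dm$, for every non-affine square-integrable $G$, when $\lambda\geq\sigma^2$ and $R\sqrt\lambda\to\infty$.
\end{itemize}
We determine orders of magnitude and not leading constants, and no rate is claimed in (c).

\begin{remark}
One entry of \cite[Theorem 3.6]{GP} needs to be corrected. As $R\to\infty$, the variance of $h_2$ has order $m(B_R)$ and not $R\,m(B_R)$; see Remark \ref{rem:correction}. Our proofs do not use the covariance or contraction estimates of \cite{GP}.
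\end{remark}

By the optimal fourth moment theorem of Nourdin and Peccati \cite{NP15}, the problem reduces to estimating traces of covariance operators. For odd orders we adapt the random walk idea of \cite{GMT}. Our walk takes place on the spectrum of $\Delta$, and its transition density comes from a formula of Bros, Epstein, Gaudin, Moschella and Pasquier \cite{BEGMP}. The most delicate upper bounds use an averaging operator, acting at the scale of the wavelength, that fixes $\lambda$-eigenfunctions and suppresses the singular frequencies of $F^2$. The lower bound on the rate for odd $q$ holds because the wave on $B_R$ is well approximated by $O((\sqrt\lambda\sinh R)^{n-1})$ angular modes.

\subsection{Structure}
Section \ref{sec:prelim} collects the harmonic analysis that we need. In Section \ref{sec:main} we state the results and derive them from trace estimates, which are proved in Section \ref{sec:traces}. The Appendix records the formula of \cite{BEGMP}.

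\subsection{Notation}
We write $A\lesssim A'$ if $A\le CA'$, and $A\simeq A'$ if also $A'\lesssim A$. Constants may depend on $n$ and on the orders $q,a,b$. They do not depend on $\lambda$ or $R$ unless we say so. We set $\br\beta=(\sigma^2+\beta^2)^{1/2}$, and $\omega_j$ is the volume of $S^j$. For an operator, $\|\cdot\|$ is the operator norm and $\|\cdot\|_p$ is the Schatten norm.

\section{Harmonic Analysis on Hyperbolic Space}\label{sec:prelim}

We use polar coordinates $x=(r,\xi)$ about the center of $B$, so that $dm=\sinh^{2\sigma}(r)\,dr\,d\xi$, and we identify functions of $r$ with radial functions. If $y=(r',\xi')$ and $\theta$ is the angle between $\xi$ and $\xi'$, then
\begin{equation}\label{eq:cos}
\sinh^2\frac{d(x,y)}2=\sinh^2\frac{r-r'}2+\sinh r\,\sinh r'\,\sin^2\frac\theta2 .
\end{equation}
The facts in the next two subsections are standard, see \cite{Hel,Str,APV}.

\subsection{Spherical functions}
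For $\beta\ge0$, the solution of \eqref{eq:ode} with $\lambda=\br\beta^2$ is
\begin{equation}\label{eq:phi}
\varphi_\beta(r)=\frac{\omega_{n-2}}{\omega_{n-1}}\int_0^\pi(\cosh r-\sinh r\cos\theta)^{-\sigma+i\beta}\sin^{n-2}\theta\,d\theta .
\end{equation}
It satisfies
\begin{equation}\label{eq:HC}
|\varphi_\beta|\le\varphi_0\le 1,\qquad \varphi_0(r)\lesssim(1+r)e^{-\sigma r},\qquad|\partial_\beta\varphi_\beta(r)|\le r .
\end{equation}
For $\lambda\ge\sigma^2$ we always write
\[
\lambda=k^2=\sigma^2+\alpha^2,\qquad\alpha\ge0,\quad k=\br\alpha\ge\tfrac12,
\]
so that $F=\varphi_\alpha$. For $\zeta\in S^{n-1}$, the wave $e_x(\zeta)=(\cosh r-\sinh r\ \xi\cdot\zeta)^{-\sigma+i\alpha}$ is a $\lambda$-eigenfunction of $x$. Moreover, $F(d(x,y))$ is the scalar product of $e_x$ and $e_y$ in $L^2(S^{n-1})$, taken with the uniform probability measure.

\subsection{Radial convolutions}
The spherical transform of a radial function is $\hat f(\beta)=\int f\varphi_\beta\,dm$. For real radial $f,g\in L^2(\HH^n)$,
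\[
\int fg\,dm=\int_0^\infty\hat f\,\hat g\,\rho\,d\beta,\qquad\rho(\beta)=C_n\Big|\frac{\Gamma(\sigma+i\beta)}{\Gamma(i\beta)}\Big|^2\simeq\beta^2\br\beta^{n-3}.
\]
If in addition $f$ is continuous and $\hat f\rho$ is integrable, then $f(0)=\int\hat f\rho\,d\beta$.

Write $\Op(\psi)=\psi(\sqrt{\Delta-\sigma^2})$. For bounded $\psi\ge0$,
\begin{equation}\label{eq:trace}
\tr\big(\one_B\Op(\psi)\one_B\big)=m(B)\int_0^\infty\psi\rho\,d\beta .
\end{equation}
The operator with kernel $f(d(x,y))$ is $\Op(\hat f)$. This holds for compactly supported $f$, and by truncation whenever $|f|\varphi_0$ is integrable. It yields Herz's bound \cite{Herz}
\begin{equation}\label{eq:herz}
\|\Op(\hat f)\|\le\int|f|\varphi_0\,dm .
\end{equation}
The average over spheres of radius $t$ is the operator $M_t=\Op(\beta\mapsto\varphi_\beta(t))$. Every smooth solution of $\Delta u=\lambda u$ satisfies $M_tu=F(t)u$.

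\subsection{Scales and covariance operators}
Put $\Rb=\min(R,1)$. Our estimates involve the three quantities
\begin{equation}\label{eq:scales}
L=k\Rb,\qquad D=(k\sinh R)^{n-1},\qquad N=k^nm(B).
\end{equation}
Up to constants, $D$ and $N$ are the area of $\partial B$ and the volume of $B$ in wavelength units. Since $m(B)\simeq\Rb\sinh^{2\sigma}R$, we have $N\simeq DL$. If $kR\ge1/2$, then $L\ge1/2$, $D\gtrsim1$ and $L^2\lesssim N$.

For $a\ge1$, let $T_a$ be the operator on $L^2(B)$ with kernel $k^nF(d(x,y))^a$. It is nonnegative, and $\tr T_a=N$. We set
\[
V_q=k^{2n}\int_{B^2}F(d(x,y))^q\,dm(x)\,dm(y),\qquad C_{a,b}=\tr(T_aT_bT_aT_b).
\]
Then $\tr(T_aT_b)=V_{a+b}$, and by H\"older's inequality
\begin{equation}\label{eq:holder}
C_{a,b}\le\|T_bT_a\|_2^2\le\|T_a\|_4^2\|T_b\|_4^2 .
\end{equation}
For $\lambda<\sigma^2$ we define $T_a$, $V_q$ and $C_{a,b}$ in the same way, with $k=\sqrt\lambda$.

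\section{Integral Functionals: Cumulants and Limit Theorems}\label{sec:main}

\subsection{Tools from Gaussian analysis}
For a centered variable $Y$ of unit variance, let $\kappa_3(Y)=\EE Y^3$ and $\kappa_4(Y)=\EE Y^4-3$.

\begin{theorem}[Nourdin and Peccati {\cite[Theorem 1.2]{NP15}}]\label{thm:NP}
Let $q\ge2$. For $Y$ of unit variance in the $q$th Wiener chaos,
\[
\dtv(Y,\mathcal N(0,1))\simeq|\kappa_3(Y)|+\kappa_4(Y),
\]
with constants depending only on $q$.
\end{theorem}

In \cite{NP15} this is stated along any sequence that converges in law to $\mathcal N(0,1)$, with constants that may depend on the sequence. The uniform version follows. Indeed, both sides are positive and bounded in terms of $q$. If their ratio tended to $0$ or $\infty$ along a sequence, one of them would tend to $0$. By the fourth moment theorem that sequence would converge to $\mathcal N(0,1)$, contradicting \cite{NP15}.

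The variable $h_q$ lies in the $q$th chaos, and the $a$th contraction of its kernel has squared norm $k^{-4n}C_{a,q-a}$. The usual moment formulae (see \cite[Lemma 5.2.4]{NP12} for $\kappa_4$) give
\begin{equation}\label{eq:cum}
\begin{gathered}
\var h_q=q!\,k^{-2n}V_q,\qquad
\kappa_4(\tilde h_q)\simeq V_q^{-2}\max_{1\le a<q}C_{a,q-a},\\
\kappa_3(\tilde h_q)\simeq V_q^{-3/2}\tr T_{q/2}^3\quad(q\text{ even}),\qquad\kappa_3(\tilde h_q)=0\quad(q\text{ odd}).
\end{gathered}
\end{equation}
The case $q=1$ is explicit. By the mean value property and \eqref{eq:ode},
\begin{equation}\label{eq:ball}
h_1=\widehat{\one_B}(\alpha)\,u_\lambda(o),\qquad\widehat{\one_B}(\beta)=-\omega_{n-1}\br\beta^{-2}\sinh^{2\sigma}(R)\,\varphi_\beta'(R),
\end{equation}
where $o$ is the center of $B$.

\subsection{Sharp estimates for polyspectra}

\begin{theorem}\label{thm:main}
Let $n,q\ge2$. For all $\lambda=k^2\ge\sigma^2$ and all $R\ge1/(2k)$, the following two-sided estimates hold, with $L,D,N$ as in \eqref{eq:scales} and constants depending only on $n$ and $q$.
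\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
&$\var(h_q)\big/\big(k^{-n}m(B_R)\big)\simeq$&$\delta_q\simeq$\\ \hline
$q=2$&$L$&$D^{-1/2}$\\
odd $q\ge3$&$1$&$D^{-1}$\\
$q=4$, $n=2$&$\log(2+L)$&$N^{-1/2}L\,\log^{-3/2}(2+L)$\\
$q=4$, $n=3$&$1$&$N^{-1/2}\log(2+L)$\\
all other even $q$&$1$&$N^{-1/2}$
\end{tabular}
\end{center}
If $R\le1/(2k)$, then $\var h_q\simeq m(B_R)^2$ and $\delta_q\simeq1$. Consequently, along any sequence of pairs $(\lambda,R)$ with $\lambda\ge\sigma^2$, the variable $\tilde h_q$ converges in law to $\mathcal N(0,1)$ if and only if $R\sqrt\lambda\to\infty$.
\end{theorem}

\begin{proof}
If $kR\le1/2$, then $3/4\le F(d(x,y))\le1$ on $B^2$ by Lemma \ref{lem:point}. The claim then follows from \eqref{eq:cum} and Theorem \ref{thm:NP}.

Let $kR\ge1/2$. The variances are estimated in Lemma \ref{lem:var}. Set
\begin{equation}\label{eq:Theta}
\Theta=L\quad(n=2),\qquad\Theta=\log(2+L)\quad(n=3),\qquad\Theta=1\quad(n\ge4),
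\end{equation}
so that $1\lesssim\Theta\lesssim L$. For $p=3,4$ and $a\ge3$, Lemma \ref{lem:powers} gives
\begin{equation}\label{eq:powers}
\tr T_1^p\simeq NL^{p-1},\quad \tr T_2^3\simeq N\Theta,\quad\tr T_2^4\lesssim NL\Theta,\quad\tr T_a^p\simeq N .
\end{equation}
Lemma \ref{lem:upper} gives $C_{1,b}\lesssim NL$ for $b\ge2$, unless $(n,b)=(2,3)$. In that case \eqref{eq:holder} gives $C_{1,3}\lesssim NL^{3/2}\lesssim NL\Theta$. Again by \eqref{eq:holder}, $C_{2,2}\lesssim NL\Theta$, and $C_{a,b}\lesssim NL$ for all other $a,b\ge2$. We now apply \eqref{eq:cum} and Theorem \ref{thm:NP}.
\begin{itemize}
\item For $q=2$, we have $\kappa_3\simeq(L/N)^{1/2}\simeq D^{-1/2}$ and $\kappa_4\simeq D^{-1}\lesssim\kappa_3$.
\item For odd $q$, we have $\kappa_3=0$ and $\kappa_4\lesssim L/N\simeq D^{-1}$. Lemma \ref{lem:lower} gives $\kappa_4\gtrsim D^{-1}$.
\item For $q=4$, we have $\kappa_3\simeq N\Theta V_4^{-3/2}$ and $\kappa_4\lesssim LV_4^{-1/2}\kappa_3\lesssim\kappa_3$, because $V_4\gtrsim N\gtrsim L^2$.
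\item For even $q\ge6$, we have $\kappa_3\simeq N^{-1/2}$ and $\kappa_4\lesssim L/N\lesssim\kappa_3$.
\end{itemize}
This proves the table.

In a fixed chaos, convergence in law to $\mathcal N(0,1)$ is equivalent to $\delta_q\to0$. If $kR\ge1/2$ stays bounded, so does $R$. Then $L,D,N\simeq1$ and $\delta_q\simeq1$. If $kR\to\infty$, then $D$, $N$ and $\max(L,R)$ diverge. All the rates in the table then tend to zero; for $(n,q)=(2,4)$, note that $N^{-1/2}L\simeq e^{-R/2}$.
\end{proof}

\begin{remark}[The two classical regimes]
For fixed $\lambda\ge\sigma^2$ and $R\to\infty$, every $h_q$ with $q\ge2$ has variance of order $m(B_R)$. The rate $\delta_q$ is of order $m(B_R)^{-1/2}$ for even $q$ and $m(B_R)^{-1}$ for odd $q$.

For fixed $R$ and $\lambda\to\infty$, one has $L\simeq\lambda^{1/2}$, $D\simeq\lambda^{\sigma}$ and $N\simeq\lambda^{n/2}$. The variances then have the Euclidean orders of \cite{GMT}. In particular, the logarithm in the upper bound of \cite{GP} for $n=q=3$ is absent, as anticipated there. The order $NL$ of $C_{1,2}$ matches the Euclidean computation in \cite{G26}.
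\end{remark}

\begin{remark}[The second polyspectrum]\label{rem:correction}
The order $R\,m(B_R)$ stated in \cite{GP} is already excluded by \eqref{eq:HC} and \eqref{eq:herz}, which give
\[
\var h_2\le2\,m(B_R)\int\varphi_0^3\,dm\lesssim m(B_R).
\]
The lower bound in \cite{GP} uses a cone of fixed aperture along which one can travel a distance $R$ without leaving $B_R$. At distance $r$ from the center, such a cone has aperture $O(e^{-r/2})$. The same correction applies to the large domain variances of excursion volumes and Leray measures. Also, for fixed $R$ the ratio $C_{1,1}/V_2^2$ has order $\lambda^{-\sigma}$, so the faster decay given in \cite[Remark 3.7]{GP} does not hold.
\end{remark}

\subsection{Eigenvalues below the spectrum}
For $x>0$, let $S_x(y)=\int_0^y(1+z)^{-x}dz$. For $y\ge1$, this has order $y^{1-x}$, $\log(1+y)$ or $1$, according as $x<1$, $x=1$ or $x>1$.

\begin{theorem}\label{thm:below}
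Let $n,q\ge2$, and fix $\lambda=\sigma^2\vartheta(2-\vartheta)$ with $0<\vartheta<1$. Let $R\ge1$ and $X=e^{2\sigma R}$. With constants depending on $n,q,\lambda$, we have $\var h_q\simeq XS_{q\vartheta}(X)$ and
\begin{equation}\label{eq:below}
\delta_q\simeq\frac{\int_1^Xy^{-2\vartheta}S_{(q-1)\vartheta}(y)^2\,dy}{X\,S_{q\vartheta}(X)^2}
+\one_{\{q\ {\rm even}\}}\frac{\int_1^Xy^{1-3q\vartheta/2}\,dy}{X^{1/2}S_{q\vartheta}(X)^{3/2}} .
\end{equation}
As $R\to\infty$, the CLT holds if and only if $q\vartheta\ge1$, that is, $\lambda\ge\sigma^2(2q-1)/q^2$. If $q\vartheta<1$, then $\tilde h_q$ converges in $L^2(\PP)$ to a non-Gaussian variable.
\end{theorem}

The proof is in Section \ref{ssec:below}. At the threshold $q\vartheta=1$, the variance has order $R\,m(B_R)$, and $\delta_q$ has order $R^{-3/2}$ for even $q$ and $R^{-2}$ for odd $q$. This transition is a hyperbolic counterpart of the one found by Dobrushin and Major \cite{DM} and Taqqu \cite{Taq}. For comparable rates in the case of fractional Gaussian noise, see \cite{BBNP}.

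\subsection{Applications: general functionals, excursion volumes and Leray measures}

\begin{proposition}\label{prop:general}
Let $(a_q)_{q\ge1}$ be real numbers with $\sum_qq!\,a_q^2\,q^{-n/2}<\infty$, and with $a_q\ne0$ for some $q\ge2$. For $\lambda\ge\sigma^2$ and $kR\ge1/2$, the series $\G=\sum_qa_qh_q$ converges in $L^2(\PP)$, and
\[
\var\G\simeq a_1^2\,\widehat{\one_B}(\alpha)^2+k^{-n}m(B)\big(1+a_2^2L+\one_{\{n=2\}}a_4^2\log(2+L)\big),
\]
with constants depending only on $n$ and $(a_q)$. If $R\sqrt\lambda\to\infty$, then $\G/\sqrt{\var\G}$ converges in law to $\mathcal N(0,1)$.
\end{proposition}

\begin{proof}
The convergence and the variance estimate follow from orthogonality, \eqref{eq:ball} and Lemma \ref{lem:var}. Write $\G/\sqrt{\var\G}=\sum_qc_q\tilde h_q$, where $\tilde h_1:=u_\lambda(o)$ and $\sum_q c_q^2=1$. By \eqref{eq:tail}, for $Q\ge4$,
\[
\sum_{q>Q}c_q^2\lesssim\sum_{q>Q}q!\,a_q^2\,q^{-n/2},
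\]
uniformly in $\lambda$, $R$ and $Q$. By Theorem \ref{thm:main} and the Peccati--Tudor theorem \cite[Theorem 6.2.3]{NP12}, $(\tilde h_1,\dots,\tilde h_Q)$ converges in law to a standard Gaussian vector. Every subsequence has a further subsequence along which $(c_q)$ converges in $\ell^2$ to a unit vector. Along it, the limit law is $\mathcal N(0,1)$.
\end{proof}

The proposition applies, after centering, to $\int_BG(u_\lambda)\,dm$ for every non-affine $G$ that is square-integrable for the Gaussian measure. Taking $G=\one_{(-\infty,t]}$ gives the CLT for excursion volumes at every level. This includes $t=0$, and hence the {\em defect} $\int_B\operatorname{sign}(u_\lambda)\,dm$. If $\alpha\ge1$, then $\widehat{\one_B}(\alpha)^2\lesssim k^{-n}m(B)/L$ by \eqref{eq:ball} and Lemma \ref{lem:point}. The variance then has order $k^{-n}m(B)L$ for $t\ne0$, and $k^{-n}m(B)$ for $t=0$.

The {\em Leray measure} is the limit of $(2\varepsilon)^{-1}m\{x\in B:|u_\lambda(x)|\le\varepsilon\}$ as $\varepsilon\to0$. The Hermite coefficients of $(2\varepsilon)^{-1}\one_{[-\varepsilon,\varepsilon]}$ tend to $a_q=H_q(0)/(q!\sqrt{2\pi})$ and are bounded by $|a_q|$, see \cite[Section 3.4]{GP}. Since $q!\,a_q^2\lesssim q^{-1/2}$ uniformly in $q$, the limit exists in $L^2(\PP)$ and Proposition \ref{prop:general} applies. Its variance has order $k^{-n}m(B)L$.

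\section{Covariance Operators and their Traces}\label{sec:traces}

Until Section \ref{ssec:below} we assume $\lambda\ge\sigma^2$ and, whenever $R$ appears, $kR\ge1/2$.

\subsection{Pointwise estimates}
Define
\[
\Psi=F^2+k^{-2}(F')^2,\qquad E(r)=(1+r)(1+k\sinh r)^{-\sigma}.
\]
Since $\alpha$ is arbitrary, the next lemma also applies to $\varphi_\beta$, with $\br\beta$ in place of $k$.

\begin{lemma}\label{lem:point}
\begin{enumerate}
\item If $kr\le1$, then $F(r)\ge3/4$ and $F(r)=1-\frac{k^2r^2}{2n}+O(k^4r^4)$.
\item There is $c=c(n)>0$ such that $|F(r)|\le\exp(-c\min(1,k^2r^2))$.
\item We have $\Psi\lesssim E^2$. If $\alpha\ge1$ or $r\le1$, then $\Psi(r)\simeq(1+k\sinh r)^{-2\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:ode} gives
\begin{equation}\label{eq:energy}
\Psi'=-\frac{4\sigma\coth r}{k^2}(F')^2,\qquad F'(r)=-\frac{k^2}{\sinh^{2\sigma}r}\int_0^rF(t)\sinh^{2\sigma}t\,dt .
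\end{equation}
Hence $\Psi\le1$ and $|F'|\le k^2r/n$. If $kr\le1$, then $r\le2$ and $F\ge1-k^2r^2/(2n)\ge3/4$. Inserting this in \eqref{eq:energy} gives the expansion in (1), and also $-F'\simeq k^2r$ and $-\Psi'\simeq k^2r$. Since $\Psi$ is nonincreasing, (2) follows.

It remains to prove (3) for $r\ge1/k$. If $\alpha\le1$, the upper bound follows from \eqref{eq:HC} and \eqref{eq:energy}. The lower bound for $r\le1$ follows from $\Psi'\ge-C\Psi$.

If $\alpha\ge1$, put $v=F\sinh^\sigma r$ and $W=v^2+\alpha^{-2}(v')^2$. Then
\[
v''+\alpha^2v=\frac{\sigma(\sigma-1)}{\sinh^2r}\,v,\qquad|W'|\lesssim\frac{W}{\alpha\sinh^2r}.
\]
Gr\"onwall's inequality gives $W(r)\simeq W(1/k)$ for $r\ge1/k$. In this range $\coth r\lesssim\alpha\simeq k$, so $W\simeq\Psi\sinh^{2\sigma}r$. Thus $\Psi\simeq(k\sinh r)^{-2\sigma}$.
\end{proof}

Distances in $B$ are at most $2R$. By \eqref{eq:herz}, for $0\le t\le2R$ the operator on $L^2(B)$ with kernel $k^nE(d)^2\one_{\{d\ge t\}}$ has norm at most
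\begin{equation}\label{eq:tailop}
Ck\int_t^{2R}(1+r)^3e^{-\sigma r}\,dr .
\end{equation}
Taking $t=0$, we get
\begin{equation}\label{eq:norm}
\|T_a\|\lesssim L\qquad(a\ge2).
\end{equation}

\subsection{Spectral densities of powers of the covariance}
For $a\ge2$ let $s_a=k^n\widehat{F^a}$, so that $T_a=\one_B\Op(s_a)\one_B$. Let $\tau(\alpha,\beta,\gamma)=\int\varphi_\alpha\varphi_\beta\varphi_\gamma\,dm$. As shown in the Appendix, uniformly in $\alpha,\beta,\gamma\ge0$,
\begin{equation}\label{eq:tau}
\tau(\alpha,\beta,\gamma)\simeq\frac{\prod_{\pm,\pm}\br{\gamma\pm\alpha\pm\beta}^{\sigma-1}}{(\br\alpha\br\beta\br\gamma)^{2\sigma-1}}\;e^{-\pi\dist(\gamma,\,[|\alpha-\beta|,\,\alpha+\beta])},
\end{equation}
where the product has four factors. Since $s_2(\beta)=k^n\tau(\alpha,\alpha,\beta)$,
\begin{equation}\label{eq:s2}
s_2(\beta)\simeq\frac k{\br\beta}\Big(\frac{\br{\beta+2\alpha}\br{\beta-2\alpha}}{k^2}\Big)^{\sigma-1}e^{-\pi(\beta-2\alpha)_+}.
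\end{equation}
By inversion of $F\varphi_\beta$ at the origin, $Q_\beta(d\gamma)=\tau(\alpha,\beta,\gamma)\rho(\gamma)\,d\gamma$ is a probability measure. Plancherel's formula for $F^a$ and $F\varphi_\beta$ gives the first identity in
\begin{equation}\label{eq:walk}
s_{a+1}(\beta)=\int s_a\,dQ_\beta,\qquad\int_0^\infty s_a\rho\,d\beta=k^n .
\end{equation}
The second follows by induction from the symmetry of $\tau$. Each $s_a$ is therefore strictly positive. It is jointly continuous in $(\alpha,\beta)$ by dominated convergence.

\begin{lemma}\label{lem:s}
Let $\Lambda(x)=\log(2+k/\br x)$.
\begin{enumerate}
\item Fix $\beta_0>0$. For $\beta\le\max(k,\beta_0)$, we have $s_2(\beta)\gtrsim k/\br\beta$ and $s_a(\beta)\gtrsim1$ for all $a\ge2$, with constants that may depend on $\beta_0$.
\item We have $s_2(\beta)\lesssim k/\br\beta+\one_{\{n=2\}}(k/\br{\beta-2\alpha})^{1/2}$.
\item For $a\ge3$ we have $s_a\lesssim1$, except when $n=2$ and $a\in\{3,4\}$. In those cases,
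\[
s_3(\beta)\lesssim\Lambda(\beta-\alpha)+\Lambda(\beta-3\alpha),\qquad s_4(\beta)\lesssim\Lambda(\beta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Item (2), and the bound $s_2\gtrsim k/\br\beta\gtrsim1$ on $[0,k]$, follow from \eqref{eq:s2}.

Let $\beta\le k$ and $\gamma\in[k-\br\beta/4,k]$. Since $0\le k-\alpha\le\sigma$, we have $\br{\gamma-\alpha\pm\beta}\simeq\br\beta$ and $\br{\gamma+\alpha\pm\beta}\simeq\gamma\simeq k$, and the distance in \eqref{eq:tau} is at most $\sigma$. Thus $\tau(\alpha,\beta,\gamma)\rho(\gamma)\simeq1/\br\beta$, and so $Q_\beta([0,k])\gtrsim1$. By \eqref{eq:walk} and induction, $s_a\gtrsim1$ on $[0,k]$. This proves (1) when $k\ge\beta_0$. When $k\le\beta_0$, it follows from positivity and compactness.

For (3), we bound $F^a\varphi_\beta$ by Lemma \ref{lem:point}, split the integral at $r=1$ and put $x=kr$. This gives
\[
s_a(\beta)\lesssim k^{n-a\sigma}+\int_0^k\frac{x^{n-1}\,dx}{(1+x)^{a\sigma}(1+x\br\beta/k)^\sigma}.
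\]
The right-hand side is $O(1)$ if $a\sigma>n$, and $O(\Lambda(\beta))$ if $a\sigma=n$. Two cases remain, both with $a=3$: the range $\beta\le\alpha/2$ for $n=2,3$, and the range $\beta\ge\alpha/2$ for $n=2$.

Let $\beta\le\alpha/2$. By (2), $s_2\lesssim1$ on $[\alpha/4,7\alpha/4]$ and $s_2\lesssim k$ everywhere. By \eqref{eq:tau}, the complement of that interval has $Q_\beta$-measure $O(k^Ce^{-\pi\alpha/4})$. Hence $s_3(\beta)\lesssim1$.

Let $n=2$ and $\beta\ge\alpha/2$, and put $c_\pm=|\alpha\pm\beta|$. We have $\rho(\gamma)\lesssim\br\gamma$, $\br{\gamma+c_+}\ge k$ and $\br{\gamma+c_-}\ge\br\gamma$. Therefore
\begin{align*}
s_2(\gamma)\tau(\alpha,\beta,\gamma)\rho(\gamma)&\lesssim\frac{k\,e^{-\pi(\gamma-2\alpha)_+}}{(\br\gamma\br{\gamma-2\alpha}\br{\gamma-c_-}\br{\gamma-c_+})^{1/2}}\\
&\lesssim\sum_{b\in\{0,2\alpha\}}\ \sum_{c\in\{c_-,c_+\}}\frac{e^{-\pi(\gamma-2\alpha)_+}}{(\br{\gamma-b}\br{\gamma-c})^{1/2}}.
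\end{align*}
The last step holds because the two points of each pair are at least $\alpha$ apart. Each summand has integral $O(\Lambda(b-c))$. Indeed, the regions $\gamma\ge3k$ and $|\gamma-b|\le2\br{b-c}$ contribute $O(1)$, and elsewhere the summand is $O(1/|\gamma-b|)$. Finally, $|b-c|\ge\min(|\beta-\alpha|,|\beta-3\alpha|)$.
\end{proof}

\subsection{Variances}

\begin{lemma}\label{lem:var}
We have $V_2\simeq NL$. If $n=2$, then $V_4\simeq N\log(2+L)$. In all other cases with $q\ge3$, $V_q\simeq N$. Moreover, with a constant depending only on $n$,
\begin{equation}\label{eq:tail}
V_q\le Cq^{-n/2}N\qquad(q\ge5).
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's formula, $\nu(d\beta)=m(B)^{-1}\widehat{\one_B}(\beta)^2\rho(\beta)\,d\beta$ is a probability measure, and
\[
V_q=N\int s_q\,d\nu\le N\|T_q\| .
\]
By \eqref{eq:ball} and Lemma \ref{lem:point}(3),
\begin{equation}\label{eq:nu}
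\frac{d\nu}{d\beta}\lesssim\frac1{\Rb\beta^2}\qquad(\beta\ge1).
\end{equation}

{\em Upper bounds.} These follow from \eqref{eq:norm} and Lemma \ref{lem:s}(3), except for $n=2$ and $q=3,4$. For $q=4$, \eqref{eq:herz} gives
\[
\|T_4\|\lesssim\int_0^{2R}(1+r)^5e^{-r/2}\frac{k\,dr}{1+kr}\lesssim\log(2+L).
\]
For $q=3$, the function $s_3$ is bounded if $\alpha\le2$. If $\alpha\ge2$, it is bounded outside $[\alpha/2,4k]$, and \eqref{eq:nu} gives
\[
\int_{\alpha/2}^{4k}s_3\,d\nu\lesssim\frac1{\Rb k^2}\int_0^{4k}s_3\,d\beta\lesssim\frac1L\lesssim1 .
\]
Next, $k^n\int E^5dm\lesssim1$ because $5\sigma>n$. Splitting at $r=1/k$ and using Lemma \ref{lem:point}(2), we get $k^n\int|F|^qdm\le C(q^{-n/2}+e^{-c(q-5)})$. This proves \eqref{eq:tail}.

{\em Lower bounds.} We first find an interval $I$ with $\nu(I)\gtrsim1$. If $R\ge1/(2\sigma)$, then by \eqref{eq:nu} we can take $I=[0,\beta_0]$, with $\beta_0$ depending only on $n$. Otherwise take $I=[0,1/(2R)]\subset[0,k]$. On this interval $\br\beta R\le1$, so $\widehat{\one_B}\ge\frac34m(B)$ and $\nu(I)\gtrsim m(B)R^{-n}\gtrsim1$. In both cases $\br\beta\lesssim1/\Rb$ on $I$. Lemma \ref{lem:s}(1) now gives $V_2\gtrsim NL$, and $V_q\gtrsim N$ for all $q\ge3$.

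It remains to treat $n=2$, $q=4$ with $L$ large. The points $x$ for which the ball $B(x,\Rb/2)$ lies in $B$ have volume $\simeq m(B)$. Hence
\[
V_4\gtrsim Nk^2\int_0^{\Rb/2}F^4\sinh r\,dr .
\]
By \eqref{eq:ode}, $2F^2\sinh r=\Psi\sinh r-k^{-2}(FF'\sinh r)'$. On $[1/k,1]$ we have $\Psi\sinh r\simeq1/k$ and $|FF'\sinh r|\lesssim1$. So $\int_t^{2t}F^2\sinh r\,dr\gtrsim t/k$ for $C/k\le t\le1/2$, if $C$ is large. The Cauchy--Schwarz inequality gives $\int_t^{2t}F^4\sinh r\,dr\gtrsim k^{-2}$. Summing over dyadic $t\in[C/k,\Rb/4]$ yields $V_4\gtrsim N\log L$.
\end{proof}

\subsection{Averaging at the scale of the wavelength}
Put $\eta=1/(8k)$, so that $\eta\le\Rb/4$.

\begin{lemma}\label{lem:filter}
There is a convolution operator $M=\Op(\mu)$, given by a radial signed measure of total variation $O(1)$ supported in $\{r\le\eta\}$, such that $Mu=u$ whenever $\Delta u=\lambda u$, and
\begin{equation}\label{eq:mu}
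|\mu(\beta)|\lesssim\min\big\{1,\ (\br\beta/k)^n,\ \br{\beta-2\alpha}/k\big\}.
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha\le\sigma$, take the identity. Otherwise let $t=\varepsilon/k$ and
\[
M=\Big(\frac{M_t-\varphi_0(t)}{\varphi_\alpha(t)-\varphi_0(t)}\Big)^n\,\frac{M_t-\varphi_{2\alpha}(t)}{\varphi_\alpha(t)-\varphi_{2\alpha}(t)} .
\]
By Lemma \ref{lem:point}(1), the denominators are $-\alpha^2t^2/(2n)+O(\varepsilon^4)$ and $3\alpha^2t^2/(2n)+O(\varepsilon^4)$, where $\alpha^2t^2\ge\varepsilon^2/2$. Fix $\varepsilon=\varepsilon(n)\le1/(8n+8)$ so small that both are bounded away from zero. Then \eqref{eq:mu} follows from $|\varphi_\beta(t)-\varphi_\gamma(t)|\le\min(2,t|\beta-\gamma|)$, and $Mu=u$ follows from the mean value property.
\end{proof}

In particular, for a ball $\Omega$ and a $\lambda$-eigenfunction $u$, the functions $M(\one_\Omega u)$ and $\one_\Omega u$ agree at distance greater than $\eta$ from $\partial\Omega$.

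\subsection{Traces of powers}

\begin{lemma}\label{lem:powers}
The estimates \eqref{eq:powers} hold for $p=3,4$ and $a\ge3$.
\end{lemma}

\begin{proof}
For $T\ge0$ we have $\tr T^3\ge(\tr T^2)^2/\tr T$ and $\tr T^4\ge(\tr T^3)^2/\tr T^2$. Together with Lemma \ref{lem:var}, this gives the lower bounds for $T_1$ and for $T_a$, $a\ge3$.

\smallskip
{\em Upper bound for $T_1$.} For $j\ge0$, define the radial function $f_j=M(\one_{\{r<3j\Rb\}}F)$. Since $|(\log E)'|\lesssim k$, we have $|f_j|\lesssim E$. By Lemma \ref{lem:point}(3) and \eqref{eq:mu},
\[
|\hat f_j(\beta)|\lesssim|\mu(\beta)|\,j^3\Rb\,(k\br\beta)^{-\sigma}\lesssim j^3\Rb\,k^{-2\sigma}.
\]
Let $U_j$ be the operator on $L^2(B)$ with kernel $k^n(f_{j+1}-f_j)(d(x,y))$. Then $T_1=\sum_{j\ge0}U_j$, a finite sum, and $\|U_j\|\lesssim(1+j)^3L$. The kernel of $U_j$ vanishes for $d<2j\Rb$, so $U_j=0$ if $j\ge1$ and $R\le1$. In all cases \eqref{eq:tailop} gives $\|U_j\|_2^2\lesssim NLe^{-\sigma j}$. Therefore
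\[
\|T_1\|_p\le\sum_j\|U_j\|^{1-2/p}\|U_j\|_2^{2/p}\lesssim(NL^{p-1})^{1/p}.
\]

{\em Upper bounds for $a\ge2$.} Let $g\ge0$ be convex on $[0,\infty)$, with $g(0)=0$. Jensen's inequality on an eigenbasis of $T_a$, followed by \eqref{eq:trace}, gives the Berezin--Lieb inequality
\begin{equation}\label{eq:BL}
\tr g(T_a)\le m(B)\int_0^\infty g(s_a)\rho\,d\beta .
\end{equation}
We use it with functions satisfying $g(x)\le x^3+x^4$. On $[4k,\infty)$ we have $s_a\lesssim1$, so by \eqref{eq:walk} this range contributes $O(N)$. For $a\ge3$ take $g(x)=x^p$. On $[0,4k]$ we have $\rho\lesssim k^{n-1}$, and $\int_0^{4k}s_a^p\,d\beta\lesssim k$ by Lemma \ref{lem:s}(3). Thus $\tr T_a^p\lesssim N$.

For $a=2$, let $g(x)=x^3$ on $[0,\|T_2\|]$, continued by its tangent line. By \eqref{eq:norm}, $g(x)\lesssim x\min(x,L)^2$. Lemma \ref{lem:s}(2) and a rescaling give
\begin{align*}
k^{-n}\int_0^{4k}g(s_2)\rho\,d\beta\lesssim{}&\int_0^5x^{n-2}\min(x^{-2},L^2)\,dx\\
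&+\one_{\{n=2\}}\int_0^4x^{-1/2}\min(x^{-1},L^2)\,dx\lesssim\Theta .
\end{align*}
Hence $\tr T_2^3\lesssim N\Theta$, and $\tr T_2^4\lesssim NL\Theta$ by \eqref{eq:norm}.

\smallskip
{\em Lower bound for $T_2$.} We have $\Psi/2=F^2-\Delta(F^2)/(4k^2)$. Green's formula, whose boundary terms decay exponentially, gives
\[
\tfrac12k^n\hat\Psi(\beta)=\Big(1-\frac{\br\beta^2}{4k^2}\Big)s_2(\beta)\le s_2(\beta).
\]
So the self-adjoint Hilbert--Schmidt operator $P$ on $L^2(B)$ with kernel $\frac12k^n\Psi(d(x,y))$ satisfies $P\le T_2$. By the min-max principle,
\[
\tr T_2^3\ge\tr P^3=\frac{k^{3n}}8\int_{B^3}\Psi(d(x,y))\Psi(d(y,z))\Psi(d(z,x))\,dm^{\otimes3}.
\]
Consider the radii $t=2^{-j}\Rb$ with $j\ge1$ and $kt\ge1/4$. For each of them, restrict the integral to $x\in B_{R-\Rb/2}$ and to $y,z$ whose distances from $x$ lie in $(t/2,t]$. These regions are disjoint. By Lemma \ref{lem:point}(3), each contributes at least a constant times
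\[
k^{3n}m(B)\,t^{2n}(kt)^{-3(n-1)}=N(kt)^{3-n}.
\]
The sum over $t$ is $\gtrsim N\Theta$.
\end{proof}

\subsection{Mixed traces}

\begin{lemma}\label{lem:upper}
If $b\ge2$ and $(n,b)\ne(2,3)$, then $C_{1,b}\le\|T_bT_1\|_2^2\lesssim NL$.
\end{lemma}

\begin{proof}
Consider the shells $\Sigma=\{|r-R|\le\eta\}$ and $\Sigma'=\{R-2\eta\le r\le R\}$. We first prove that
\begin{equation}\label{eq:shell}
\|\one_B\Op(s_b)\one_\Sigma\|^2\lesssim L,\qquad k^{2n}\int_{B\times\Sigma'}F(d(x,y))^2\,dm^{\otimes2}\lesssim N .
\end{equation}
For $r,r'\le R+\eta$, with $d$ given by \eqref{eq:cos}, set
\[
J(r,r')=\omega_{n-2}(\sinh r\sinh r')^\sigma\int_0^\pi k^nF(d)^2\sin^{n-2}\theta\,d\theta .
\]
By Schur's test and $|F|^b\le F^2$, the kernel $k^nF^b$ has norm at most $J(r,r')$ from $L^2(\partial B_{r'})$ to $L^2(\partial B_r)$. Put $w=\sinh(d/2)$ and $t=\theta\sqrt{\sinh r\sinh r'}$. Lemma \ref{lem:point}(3) and \eqref{eq:cos} give
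\[
k^nF(d)^2\lesssim k\,w^{1-n}(1+w/\Rb)^{-\sigma},\qquad w\gtrsim t+\Rb\sinh\frac{|r-r'|}{2\Rb}.
\]
For $R\le1$ we used here that $w$ and $|r-r'|$ are $O(R)$. Changing variables from $\theta$ to $t$, we obtain
\[
J(r,r')\lesssim k\,A\Big(\frac{r-r'}\Rb\Big),\qquad A(x)=\int_{\sinh(|x|/2)}^\infty\frac{dz}{z(1+z)^\sigma}.
\]
The function $A$ has a logarithmic singularity at $0$ and decays exponentially, so it lies in $L^1(\R)\cap L^2(\R)$. The first quantity in \eqref{eq:shell} is thus at most
\[
\int_{R-\eta}^{R+\eta}\int_0^RJ(r,r')^2\,dr\,dr'\lesssim\eta k^2\Rb\simeq L .
\]
The second is at most
\[
\omega_{n-1}k^n\sinh^{2\sigma}R\int_{R-2\eta}^R\int_0^RJ(r,r')\,dr\,dr'\lesssim k^n\Rb\sinh^{2\sigma}R\simeq N .
\]

Now let $g_y=\one_BF(d(\cdot,y))$ for $y\in B$, so that
\[
\|T_bT_1\|_2^2=k^{2n}\int_B\|\one_B\Op(s_b)g_y\|_{L^2}^2\,dm(y).
\]
Split $g_y=Mg_y+(1-M)g_y$. By Lemma \ref{lem:s} and \eqref{eq:mu}, $|\mu|s_b\lesssim1$. The first part therefore contributes at most a constant times $k^{2n}\int_B\|g_y\|_{L^2}^2dm(y)=V_2\lesssim NL$.

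Since $F(d(\cdot,y))$ is a $\lambda$-eigenfunction, the second part is supported in $\Sigma$. There it equals $(1-M)(\one_{\Sigma'}g_y)$, so its $L^2$ norm is $O(\|\one_{\Sigma'}g_y\|_{L^2})$. By \eqref{eq:shell}, it also contributes $O(NL)$.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $q\ge3$, we have $C_{1,q-1}\gtrsim V_q^2/D$.
\end{lemma}

\begin{proof}
Let $\Pi_\ell$ be the projection of $L^2(S^{n-1})$ onto spherical harmonics of degree $\ell$. For $x=(r,\xi)$, the function $e_x$ is zonal about $\xi$. So $\Pi_\ell e_x$ is a multiple $\Phi_\ell(r)$ of the unit zonal harmonic with pole $\xi$, and $\sum_\ell|\Phi_\ell(r)|^2=1$. Separation of variables gives
\[
\Phi_\ell''+2\sigma\coth(r)\Phi_\ell'+\Big(k^2-\frac{\ell(\ell+n-2)}{\sinh^2r}\Big)\Phi_\ell=0 .
\]
Thus $\Phi_\ell$ is a constant multiple of the real solution that behaves like $r^\ell$ at $0$. For $\ell\ge1$, the logarithmic derivative $z$ of that solution tends to $+\infty$ at $0$, and
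\[
z'\sinh^2r=\ell(\ell+n-2)-(z^2+k^2)\sinh^2r-2\sigma z\sinh r\cosh r .
\]
Let $K\ge1$ and $R'=R+\Rb$. Since $k$ and $kR$ are at least $1/2$, both $k\sinh R'$ and $\cosh R'$ are $O(k\sinh R)$. Put $\ell_0=CKk\sinh R$ with $C=C(n)$ large. If $\ell>\ell_0$, then $z'>0$ at every point of $(0,R']$ where $z=Kk$. So $z$ cannot reach $Kk$ from above, and $z>Kk$ on $(0,R']$. It follows that
\begin{equation}\label{eq:modes}
\sum_{\ell>\ell_0}|\Phi_\ell(r)|^2\le e^{-2KL}\sum_{\ell>\ell_0}|\Phi_\ell(R')|^2\le e^{-2KL}\qquad(r\le R).
\end{equation}

Split the scalar product of $e_x$ and $e_y$ according to $\ell\le\ell_0$ and $\ell>\ell_0$. This writes $T_1=T'+T''$ with $T',T''\ge0$. By \eqref{eq:norm} and \eqref{eq:modes},
\[
\tr(T''T_{q-1})\le\|T_{q-1}\|\tr T''\lesssim NLe^{-2KL}\lesssim N/K .
\]
Since $V_q\gtrsim N$, we can fix $K=K(n,q)$ so that $\tr(T'T_{q-1})\ge V_q/2$. The rank of $T'$ is then $O((1+\ell_0)^{n-1})=O(D)$. Put $P=T_{q-1}^{1/2}T_1T_{q-1}^{1/2}$ and $P'=T_{q-1}^{1/2}T'T_{q-1}^{1/2}$. As $0\le P'\le P$,
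\[
V_q^2/4\le(\tr P')^2\le\operatorname{rank}(P')\tr (P')^2\lesssim D\tr P^2=D\,C_{1,q-1}.\qedhere
\]
\end{proof}

\subsection{Large domains below the spectrum}\label{ssec:below}
In this subsection $\lambda=\sigma^2\vartheta(2-\vartheta)$ is fixed, $R\ge1$, $X=e^{2\sigma R}$, and constants may depend on $\lambda$. The function $F$ is given by \eqref{eq:phi} with exponent $-\sigma\vartheta$ in place of $-\sigma+i\beta$. Hence
\[
e^{\sigma\vartheta r}F(r)=\frac{\omega_{n-2}}{\omega_{n-1}}\int_0^\pi\Big(\sin^2\frac\theta2+e^{-2r}\cos^2\frac\theta2\Big)^{-\sigma\vartheta}\sin^{n-2}\theta\,d\theta .
\]
This increases from $1$ to a finite limit, so $F(r)\simeq e^{-\sigma\vartheta r}$. All the traces we need are therefore comparable to cyclic integrals
\[
I(x_1,\dots,x_p)=\int_{B^p}\prod_{i=1}^pe^{-\sigma x_id(z_i,z_{i+1})}\,dm^{\otimes p}(z),
\]
with indices taken modulo $p$.

\begin{lemma}\label{lem:cycle}
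Let $p\ge2$ and $x_1,\dots,x_p>0$. With constants depending on these parameters,
\[
I(x_1,\dots,x_p)\gtrsim X\int_1^X\prod_{i=1}^pS_{x_i}(y)\,\frac{dy}{y^2}.
\]
The reverse bound holds if $x_i+x_{i+1}<2$ for every $i$.
\end{lemma}

\begin{proof}
Write points of $B$ as $z=(R-t,\xi)$, and put $\Upsilon(\xi,\xi')=(1+e^R|\xi-\xi'|)^{2\sigma}$. By \eqref{eq:cos},
\begin{equation}\label{eq:dist}
e^{d(z,z')}\simeq e^{|t-t'|}+e^{2R-t-t'}|\xi-\xi'|^2 .
\end{equation}
Thus $e^{-\sigma d(z,z')}\lesssim e^{\sigma(t+t')}/\Upsilon$, while $dm\lesssim e^{-2\sigma t}dt\,X d\xi$. Both bounds can be reversed for $t,t'\le1/2$. The variable $t_{i+1}$ carries the weight $e^{\sigma(x_i+x_{i+1}-2)t_{i+1}}$, which is integrable under the stated condition. It is therefore enough to show, for all positive exponents, that the right-hand side in the lemma is comparable to
\begin{equation}\label{eq:sphere}
\int_{(S^{n-1})^p}\prod_i\Upsilon(\xi_i,\xi_{i+1})^{-x_i}\prod_i(X\,d\xi_i).
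\end{equation}

Let $y,y_1,\dots,y_p$ run over the powers of two in $[2,4\cdot3^{2\sigma}X]$. Then $\Upsilon^{-x}\simeq\sum_yy^{-x}\one_{\{\Upsilon<y\}}$. The set $\{\xi':\Upsilon(\xi,\xi')<y\}$ is a cap, whose measure for $Xd\xi'$ is $\simeq y$. The set where $\Upsilon(\xi_i,\xi_{i+1})<y_i$ for all $i$ has measure $\simeq X\prod_iy_i/\max_iy_i$. For the upper bound, drop the constraint with the largest $y_i$. For the lower bound, divide the radii of the other caps by $p$, which makes that constraint automatic. Since $1/\max_iy_i\simeq\sum_{y\ge\max_iy_i}1/y$, the integral \eqref{eq:sphere} is comparable to
\[
X\sum_y\frac1y\prod_i\sum_{y_i\le y}y_i^{1-x_i}\simeq X\int_1^X\prod_iS_{x_i}(y)\,\frac{dy}{y^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
Put $x=q\vartheta/2$. If $x<1$, Lemma \ref{lem:cycle} gives
\[
I(x,x)\simeq XS_{2x}(X),\qquad I(x,x,x)\simeq X\int_1^Xy^{1-3x}\,dy .
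\]
These estimates also hold for $x\ge1$. Both integrals are then $\gtrsim X$ by the lemma, and $\lesssim X$ by comparison with $x=3/4$. This determines the order of $V_q$ and, for even $q$, of $\tr T_{q/2}^3$.

Since $F>0$, the integral defining $C_{a,q-a}$ is a convex function of real $a\in[1,q-1]$. It is symmetric about $q/2$, so it is largest at $a=1$. With $x'=(q-1)\vartheta$, the lemma gives
\[
C_{1,q-1}\simeq I(\vartheta,x',\vartheta,x')\simeq X\int_1^Xy^{-2\vartheta}S_{x'}(y)^2\,dy .
\]
If $\vartheta+x'\ge2$, the upper bound is obtained by first lowering $x'$ into $(1,2-\vartheta)$, which does not change the order of $S_{x'}$. Now \eqref{eq:below} follows from \eqref{eq:cum} and Theorem \ref{thm:NP}.

If $q\vartheta>1$, both terms of \eqref{eq:below} are $O(X^{-\varepsilon})$ for some $\varepsilon>0$. If $q\vartheta=1$, the two fractions have orders $R^{-2}$ and $R^{-3/2}$. If $q\vartheta<1$, the first has order $1$.

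Finally, let $q\vartheta<1$ and $Y_R=e^{\sigma(q\vartheta-2)R}h^{n,q}_{R,\lambda}$. Write $\EE[Y_RY_{R'}]$ as an integral over points $(R-t,\xi)$ and $(R'-t',\xi')$. By \eqref{eq:cos}, as in \eqref{eq:dist}, the integrand is bounded by a constant times
\[
e^{\sigma(q\vartheta-2)(t+t')}|\xi-\xi'|^{-2\sigma q\vartheta}.
\]
This function is integrable because $2\sigma q\vartheta<n-1$. Since $e^{\sigma\vartheta r}F(r)$ converges, the integrand tends almost everywhere to a positive multiple of the same function as $R,R'\to\infty$. So $\EE[Y_RY_{R'}]$ has a positive limit, and $Y_R$ converges in $L^2(\PP)$ to a nonzero element of the $q$th chaos. Such an element has $\kappa_4>0$, and is therefore not Gaussian.
\end{proof}

\appendix
\section{The Triple Product of Spherical Functions}

In terms of Legendre functions,
\[
\varphi_\beta(r)=\Gamma(n/2)\Big(\frac2{\sinh r}\Big)^{n/2-1}P^{1-n/2}_{-1/2+i\beta}(\cosh r).
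\]
After the substitution $u=\cosh r$, the main formula of \cite[(1)--(2)]{BEGMP} states that, for real $\alpha,\beta,\gamma$ and a constant $C_n>0$,
\[
\int_{\HH^n}\varphi_\alpha\varphi_\beta\varphi_\gamma\,dm=C_n\,\frac{\prod_{\pm,\pm}\big|\Gamma\big(\frac{\sigma+i(\gamma\pm\alpha\pm\beta)}2\big)\big|^2}{|\Gamma(\sigma+i\alpha)\Gamma(\sigma+i\beta)\Gamma(\sigma+i\gamma)|^2}.
\]
For fixed $x>0$, Stirling's formula gives $|\Gamma(x+iy)|^2\simeq\br y^{2x-1}e^{-\pi|y|}$, uniformly in $y\in\R$. For $\alpha,\beta,\gamma\ge0$ we also have
\[
\frac12\sum_{\pm,\pm}|\gamma\pm\alpha\pm\beta|-(\alpha+\beta+\gamma)=\dist\big(\gamma,[|\alpha-\beta|,\alpha+\beta]\big).
\]
Together these give \eqref{eq:tau}.

\end{document}
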